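\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RN}{\operatorname{R}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\eps}{\varepsilon}
\title{Almost all word-representable graphs need\\about $N/3$ copies of each letter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A word represents a graph if its alternating pairs of letters are exactly the edges, and the representation number measures how many copies of each letter are needed. We determine its typical value to second order. Almost every word-representable graph on $N$ vertices has representation number $N/3-(2\kappa/3+o(1))N/\log_2N$, where $\kappa=-\sum_{j\ge1}\log_2(1-2^{-j})$. For almost every bipartite graph the value is $N/4-(\kappa/2+o(1))N/\log_2N$. The upper bounds come from a construction in which each occurrence of a letter moves either left or right, and the directions are chosen by Hall's theorem. For the lower bounds, we convert an arbitrary representing word into a family of linear orders and count their short initial and final segments.
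\end{abstract}

\section{Introduction}
Two letters \emph{alternate} in a word if deleting all other letters leaves no two equal letters side by side. A word containing every vertex of a graph $G$ \emph{represents} $G$ if the alternating pairs are exactly the edges, and $G$ is then \emph{word-representable}. Kitaev and Pyatkin~\cite{KP} showed that a representing word with at most $k$ copies of each letter extends to one with exactly $k$ copies of each letter. The latter is called \emph{$k$-uniform}, and the smallest possible $k$ is the \emph{representation number} $\RN(G)$.

Halld\'orsson, Kitaev and Pyatkin~\cite{HKP} proved that $\RN(G)\le2N$ for word-representable graphs on $N$ vertices, and gave examples with $\RN(G)=\lfloor N/2\rfloor$. These examples are highly structured. It is natural to ask how many copies a typical word-representable graph requires. Collins, Kitaev and Lozin~\cite{CKL} showed that there are $2^{N^2/3+o(N^2)}$ such graphs, and comparison with the number of words gives a lower bound of order $N/\log N$.

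We answer this question by finding the first two terms of the typical value. Logarithms are to base $2$, and
\begin{equation}\label{eq:kappa}
 \kappa=-\sum_{j\ge1}\log(1-2^{-j})=1.7919\ldots.
\end{equation}

\begin{theorem}\label{thm:main}
Almost every word-representable graph $G$ on $N$ vertices satisfies
\begin{equation}\label{eq:main}
 \RN(G)=\frac N3-\left(\frac{2\kappa}3+o(1)\right)\frac N{\log N}.
\end{equation}
Almost every bipartite graph $G$ on $N$ vertices satisfies
\begin{equation}\label{eq:bip}
 \RN(G)=\frac N4-\left(\frac{\kappa}2+o(1)\right)\frac N{\log N}.
\end{equation}
\end{theorem}

Allowing letters to occur different numbers of times does not change either term of~\eqref{eq:main}.

\begin{corollary}\label{cor:length}
For almost every word-representable graph on $N$ vertices, a shortest representing word, uniform or not, has length
\[
 \frac{N^2}3-\left(\frac{2\kappa}3+o(1)\right)\frac{N^2}{\log N}.
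\]
\end{corollary}
\begin{proof}
A shortest word has length at most $N\RN(G)$. By the extension result of~\cite{KP}, some letter occurs in it at least $\RN(G)$ times. Section~\ref{sec:all} shows that, in almost every word-representable graph, any two vertices have a common neighbour. The multiplicities of alternating letters differ by at most one, so every letter occurs at least $\RN(G)-2$ times.
\end{proof}

\subsection{Earlier work and the main difficulty}
The bipartite case has received the most attention. Glen, Kitaev and Pyatkin~\cite{GKP} showed that a crown graph on $N\ge10$ vertices has representation number $\lceil N/4\rceil$. Mozhui and Krishna~\cite{MK} obtained the matching upper bound for bipartite graphs apart from one family of part sizes. Colbrook and Drysdale~\cite{CD} proved it for all bipartite graphs with $N\ge9$. By~\eqref{eq:bip}, almost every bipartite graph is asymptotically extremal.

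Hefty, Horn, Muir and Owens~\cite{HHMO24} applied poset methods to representation numbers and proved lower bounds for dense bipartite graphs. Their later paper~\cite{HHMO26} concerns lower bounds for random balanced bipartite graphs. We know it only through the description in~\cite{CD}, and the leading term of our bipartite lower bound may overlap with it.

The closest analogue is a theorem of Erd\H os, Kierstead and Trotter~\cite{EKT}: the random bipartite poset with $m$ points on each level and density $1/2$ has dimension $m-\Theta(m/\log m)$. See also~\cite{BHK}. Two ideas from that work are used below. Most vertices should be extreme in one linear order, and a lower bound needs to record only a short segment of each order.

A word imposes a constraint that is absent for posets. Each occurrence of a letter can be moved towards the preceding part or towards the following part, but not both, so the linear orders cannot be chosen separately. We group vertices in pairs, as in~\cite{MK}, or in triples, and we treat a choice between two extreme placements as a Boolean variable, as in~\cite{CD}. The main task is to assign these variables without losing a constant factor in the second term.

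\subsection{Outline of the proof}
For $q\in\{2,3\}$, let $G_q(m)$ be the random graph with independent parts $V_1,\ldots,V_q$ of size $m$, in which pairs from different parts are joined independently with probability $1/2$. Most of the paper is devoted to showing that, with high probability,
\begin{equation}\label{eq:model}
 \RN(G_q(m))=\frac{q-1}2\left(m-(2\kappa+o(1))\frac m{\log m}\right).
\end{equation}
There are four steps.
\begin{enumerate}[label=(\roman*)]
\item \emph{Replace words by signs.} Each copy of a part receives two short lists of vertices, and each letter in that copy chooses one of them. Section~\ref{sec:words} turns these choices into a word.
\item \emph{Choose the signs.} Vertices at the heads of lists are handled in groups of bounded size. Each of the other vertices appears in about $\log m$ lists, which leaves enough choices to apply Hall's theorem (Section~\ref{sec:upper}).
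\item \emph{Exclude shorter words.} Four-cycles force any representing word to have a layered form. If it has too few layers, some nonadjacent pair still alternates (Section~\ref{sec:lower}).
\item \emph{Pass to the uniform distribution.} A theorem of Balogh and Butterfield implies that almost every word-representable graph is $3$-colourable (Section~\ref{sec:all}).
\end{enumerate}

The constant has a simple origin. A random vertex has no neighbour among the first $j$ members of a list with probability $2^{-j}$. If $s$ vertices share the later positions of $m$ lists equally, a pair of them is therefore missed with probability about $2^{-2\kappa m/s}$. This probability passes $1/m$ at $s=2\kappa m/\log m$.

\subsection{Conventions}
Graphs are finite, simple and labelled. A statement holds for \emph{almost every} graph in a class if the proportion of its members on $\{1,\ldots,N\}$ that satisfy it tends to one. The parts $V_i$ are indexed modulo $q$. A \emph{nonedge} always means a nonadjacent pair of vertices in different parts. We write $\rev(w)$ for the word $w$ read backwards. Since letters can be deleted from a word, $\RN$ does not increase on passing to an induced subgraph. Implied constants may depend on a fixed $\eps>0$.

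With high probability, $G_q(m)$ has the following property:
\begin{equation}\label{eq:common}
 \text{any three vertices outside $V_i$ have a common neighbour in $V_i$, for every $i$.}
\end{equation}
Indeed, the failure probability is $O(m^3(7/8)^m)$. The same argument applies to parts of size $(1+o(1))m$.

\section{From signed lists to words}\label{sec:words}
In this section $G$ is any graph with independent parts $V_1,\ldots,V_q$, where $q\in\{2,3\}$.

A \emph{layer} $\lambda$ consists of a part $V(\lambda)=V_i$, a list $\lambda^-$ of distinct vertices of $V_{i-1}$, and a list $\lambda^+$ of distinct vertices of $V_{i+1}$. It is \emph{blank} if both lists are empty. Its \emph{slots} are the pairs $(v,\lambda)$ with $v\in V(\lambda)$. Each slot will give one occurrence of $v$.

Suppose that every slot has a sign, $+$ or $-$. A slot $(v,\lambda)$ with sign $\sigma$ \emph{covers} the nonedge $vu$ if $u$ belongs to $\lambda^\sigma$ and $v$ is adjacent to none of the predecessors of $u$ in that list. A \emph{chain} is a sequence of signed layers in which, whenever $\mu$ directly follows $\lambda$, the part $V(\mu)$ follows $V(\lambda)$ and
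\begin{enumerate}[label=(C\arabic*)]
\item no edge joins a vertex of $\lambda^+$ to a vertex of $\mu^-$;
\item the slot $(v,\mu)$ has sign $-$ for every $v\in\lambda^+$, and the slot $(v,\lambda)$ has sign $+$ for every $v\in\mu^-$.
\end{enumerate}

\begin{lemma}[A construction from chains]\label{lem:word}
Suppose that $c$ chains, with $\Lambda$ layers in total, cover all but $e$ nonedges of $G$. Then
\[
 \RN(G)\le\Lambda/q+2(c+e)+4.
\]
\end{lemma}
\begin{proof}
The ends of an uncovered nonedge can be named $u\in V_i$ and $v\in V_{i+1}$. Add a chain consisting of one layer with part $V_i$, an empty list $\lambda^-$, the list $\lambda^+=(v)$, and all signs $+$. This covers $uv$.

Place all the chains in a row. Before, between and after them, insert runs of at least $2$ and at most $q+1$ blank layers, so that the parts run through $V_1,\ldots,V_q$ exactly $k$ times for some $k$. An inserted layer is next to at most one nonblank layer, so its signs can be chosen to satisfy (C2). We obtain one chain $\lambda_1,\ldots,\lambda_{qk}$ covering every nonedge, with $k\le\Lambda/q+2(c+e)+2$.

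For $0\le t\le qk$, we define a word $S_t$. Let $X$ be the set of vertices with sign $+$ in $\lambda_t$, and let $Y$ be the set with sign $-$ in $\lambda_{t+1}$. Write $\lambda_t^+=(b_1,\ldots,b_g)$ and $\lambda_{t+1}^-=(a_1,\ldots,a_h)$. Sets and lists belonging to a nonexistent layer are empty. By (C2), each $a_i$ lies in $X$ and each $b_j$ lies in $Y$.

Put a vertex of $X\setminus\{a_1,\ldots,a_h\}$ in $X_j$, where $j\le g$ is largest such that it is adjacent to none of $b_1,\ldots,b_j$. Partition $Y\setminus\{b_1,\ldots,b_g\}$ into $Y_0,\ldots,Y_h$ in the same way, using $a_1,\ldots,a_h$. With each set written in any order, let
\begin{equation}\label{eq:segment}
 S_t=X_0\,b_1X_1\cdots b_gX_g\;Y_ha_h\cdots Y_1a_1\,Y_0.
\end{equation}
A letter of $Y$ precedes a letter of $X$ in just three situations: $b_j$ precedes $X_{j'}$ for $j'\ge j$; $Y_{i'}$ precedes $a_i$ for $i'\ge i$; and every $b_j$ precedes every $a_i$. Call these pairs \emph{inverted}. They are all nonedges, by the definitions and (C1). They include every nonedge covered by a slot whose letter lies in $S_t$.

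Choose a permutation $\pi_i$ of each $V_i$, and set
\[
 w=\pi_1\cdots\pi_q\,\rev(\pi_1)\cdots\rev(\pi_q)\,S_0S_1\cdots S_{qk}.
\]
This word is $(k+2)$-uniform, and its prefix prevents alternation within a part. A letter from $\lambda_t$ is placed in $S_{t-1}$ or $S_t$. Hence occurrences from different layers appear in the order of their layers, except for inverted pairs. In particular, the ends of every edge alternate.

For a nonedge, the prefix determines which end appears first. If its ends alternated, all their occurrences would therefore be in the order of their layers. This is impossible, because the nonedge is inverted in some $S_t$. Thus $w$ represents $G$.
\end{proof}

Taking no chains recovers the fact that every $3$-colourable graph is word-representable~\cite{HKP}.

\section{Choosing the signs: the upper bound}\label{sec:upper}
Let $G=G_q(m)$ and fix $0<\eps<1$. Choose an integer
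\[
 s=(2\kappa-\eps)\frac m{\log m}+O(1)
\]
such that $M=m-s$ is even, and put $d=\lfloor M/s\rfloor$. By~\eqref{eq:kappa}, we can fix an integer $\ell\ge3$ and a number $0<\delta<1/6$ with
\begin{equation}\label{eq:ell}
 \kappa_\ell:=-\sum_{j=1}^{\ell-1}\log(1-2^{-j})>\left(\tfrac12+\delta\right)(2\kappa-\eps).
\end{equation}
In each part, declare $s$ vertices \emph{reserved} and the other $M$ vertices \emph{ordinary}. A slot $(v,\lambda)$ is ordinary or reserved according to the type of $v$.

\subsection{The layers}
The layers are fixed without reference to the edges of $G$. The first member of a list is its \emph{head}.

If $q=2$, divide the ordinary vertices of each part into pairs. Each pair gives one layer, whose part is the opposite part and whose two heads are the members of the pair. If $q=3$, divide the ordinary vertices into triples with one vertex in each part. Each triple gives one layer for each part $V_i$, whose heads are its two vertices outside $V_i$. Call these pairs or triples \emph{units}. In both cases every part has $(q-1)M/2$ layers.

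A list \emph{faces} the part of its layer. For $i\ne j$, there are $M$ lists in $V_i$ facing $V_j$, and each ordinary vertex of $V_i$ heads exactly one of them. We extend $ds$ of these lists by reserved vertices and leave the others with just a head. Identify the reserved vertices of $V_i$ with $\mathbb Z_s$, and use the tails
\[
 (y+2r,\ y+4r,\ \ldots,\ y+2^{\ell-1}r),\qquad y\in\mathbb Z_s,\quad 2^\ell d<r\le2^\ell d+d.
\]

The differences $(2^a-2^b)r$, with distinct $a,b\in\{1,\ldots,\ell-1\}$, are different for different triples $(a,b,r)$. To see this, note that $2^a-2^b$ determines $(a,b)$, and that $cr<c'r'$ whenever $0<c<c'<2^\ell$ are integers and $r,r'$ lie in the stated range. The differences have size $O(\log m)$, so they remain distinct and nonzero modulo $s$ for large $m$. Consequently:
\begin{quote}
Among the lists facing a given other part, a reserved vertex $b$ occurs exactly $d$ times in each position $2,\ldots,\ell$. Any two of these lists containing $b$ meet only in $b$.
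\end{quote}

Join each ordinary slot $(v,\lambda)$ to the two pairs $\{v,u\}$ for which $u$ is a head of $\lambda$. Every pair of ordinary vertices in different parts is then joined to exactly two slots. The components of this incidence graph are therefore even cycles, which we call \emph{circuits}. The two heads of a layer belong to one unit, so all pairs in a circuit run between the same two, possibly equal, units. Hence a circuit has at most six pairs and six slots.

A circuit has two perfect matchings. For either matching, give each slot the sign of the list whose head belongs to its matched pair. We obtain two \emph{standard signings}. Each covers every nonedge among the pairs of the circuit, and they give opposite signs to every slot. Thus we may prescribe any one sign in a circuit and still cover all its nonedges.

A \emph{variable} is either a circuit or a reserved slot. Every slot belongs to exactly one variable.

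\subsection{Ordering the layers}
Suppose that $V(\mu)$ follows $V(\lambda)$, and let $u$ and $v$ be the heads of $\mu^-$ and $\lambda^+$. Call $(\lambda,\mu)$ \emph{compatible} if (C1) holds and every pair other than $\{u,v\}$ in the circuit of $\{u,v\}$ is an edge. The only ordinary slots whose signs (C2) forces are $(u,\lambda)$ and $(v,\mu)$. Both lie in this circuit, and they cover its only nonedge.

To keep the forced signs sparse, declare each ordered pair of layers in consecutive parts \emph{permitted} with probability $p=m^{-2/3}$. These choices are independent of each other and of $G$.

\begin{lemma}\label{lem:chains}
With high probability, the layers can be partitioned into $O(m^{5/6})$ sequences such that consecutive layers form permitted compatible pairs, and $\lambda^+$ is disjoint from $\nu^-$ whenever $\lambda,\mu,\nu$ are consecutive.
\end{lemma}
\begin{proof}
The \emph{support} of a layer is the union of its unit and its lists. Each support meets $O(\log m)$ others. For two layers with disjoint supports, compatibility prescribes at most $\ell^2+5$ adjacencies between the supports. These prescriptions are consistent, because the heads are the only ordinary vertices in the lists.

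Put $z=\lceil m^{5/6}\rceil$, and take $z$ layers from each of two consecutive parts. We can greedily select $\Omega(z/\log m)$ from each collection so that all selected supports are disjoint. Compatibility is then independent for different selected pairs. The probability that no pair is both permitted and compatible is at most
\[
 \exp\bigl(-\Omega(pz^2/\log^2m)\bigr)=\exp\bigl(-\Omega(m/\log^2m)\bigr).
\]
There are at most $3m^{2z}$ choices of the two collections. With high probability, each choice therefore contains a permitted compatible pair.

Partition the layers into as few sequences of permitted compatible pairs as possible. All parts have equally many layers, so the number of sequences ending in $V_i$ equals the number beginning in $V_{i+1}$. If this number were at least $2z$, we could take $z$ sequences of the first kind and $z$ different sequences of the second kind, and join two of them. Hence there are at most $6z$ sequences.

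There are $O(m^2\log m)$ triples $(\lambda,\mu,\nu)$ for which $\lambda^+$ meets $\nu^-$. The expected number with $(\lambda,\mu)$ and $(\mu,\nu)$ both permitted is $O(m^{2/3}\log m)$. By Markov's inequality, there are at most $z$ with high probability. Cut the sequences once at each such triple.
\end{proof}

The disjointness condition ensures that (C2) never requires opposite signs at one slot. Say that a permitted pair \emph{blocks} a variable if (C2), applied to that pair, would force the sign of one of its slots. A permitted pair blocks at most $2\ell$ variables. Since each vertex lies in $O(\log m)$ lists, only $O(\log m)$ ordered pairs can block a given variable.

\subsection{Probability estimates}
Let $b$ be reserved, and let $v$ be any vertex in another part. The \emph{candidates} for $(v,b)$ are the $(\ell-1)d$ lists that contain $b$ and face the part of $v$. A candidate $\lambda^\sigma$ \emph{uses} the variable containing $(v,\lambda)$. It is \emph{available} if $v$ is adjacent to no predecessor of $b$ in the list. If $vb$ is a nonedge, giving $(v,\lambda)$ the sign $\sigma$ then covers it.

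Counting over all $(v,b)$, a variable is used by at most $\Delta=12\ell$ candidates. Put $D=(2\ell+2)\Delta$, and call $(v,b)$ \emph{poor} if fewer than $D$ of its candidates are available.

\begin{lemma}\label{lem:poor}
For large $m$, each $(v,b)$ is poor with probability at most $m^{-1/2-\delta}$. If $v\ne v'$, then $(v,b)$ and $(v',b')$ are both poor with probability at most $2m^{-1-2\delta}$.
\end{lemma}
\begin{proof}
The candidates have disjoint sets of predecessors, so they are available independently. For each $1\le j<\ell$, exactly $d$ of them are available with probability $2^{-j}$. These probabilities are at most $1/2$, so every outcome is at most as likely as the outcome with no available candidate. That outcome has probability $2^{-\kappa_\ell d}$. Hence
\[
 \Pr((v,b)\text{ is poor})\le(\ell d)^D2^{-\kappa_\ell d}\le m^{-1/2-\delta},
\]
by~\eqref{eq:ell} and $d=(1+o(1))\log m/(2\kappa-\eps)$.

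For the second assertion, the only vertex pair on which both events can depend is $\{v,v'\}$. It affects at most one candidate for $(v,b)$. Ignoring that candidate at most doubles the first bound and makes the events independent.
\end{proof}

Call a nonedge \emph{exceptional} if it can be written as $vb$, with $b$ reserved, so that one of the following holds.
\begin{enumerate}[label=(E\arabic*)]
\item At least two permitted pairs block variables used by candidates for $(v,b)$.
\item The vertex $v$ is ordinary and $(v,b)$ is poor. Moreover, if $\lambda$ is the layer with head $v$ and $b\in V(\lambda)$, then either $(b,\lambda)$ is blocked, or $(v',b)$ is poor for the other head $v'$ of $\lambda$.
\item The vertex $v$ is reserved, and $(v,b)$ and $(b,v)$ are both poor.
\item The vertex $v$ is reserved, and $(x,v)$ and $(x',v)$ are both poor for two distinct heads $x,x'$ of layers containing candidates for $(v,b)$.
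\end{enumerate}
For fixed $(v,b)$, these events have probabilities
\[
 O(p^2\log^4m),\quad O(m^{-1-2\delta}+pm^{-1/2-\delta}\log m),\quad O(m^{-1-2\delta}),\quad O(m^{-1-2\delta}\log^2m),
\]
respectively. Each is $O(m^{-1-\delta})$. By Markov's inequality, with high probability there are at most $m^{1-\delta/2}$ exceptional nonedges.

\subsection{Completing the signing}
Take the sequences from Lemma~\ref{lem:chains}, and assign signs in three stages.

First assign all signs required by (C2). The sequences will now be chains, whatever the other signs are. Every variable affected at this stage is blocked. By compatibility, every affected circuit has only one nonedge, which is already covered.

Next consider each nonexceptional nonedge $vb$ with $v$ ordinary, $b$ reserved and $(v,b)$ poor. Let $\lambda$ be the layer in (E2), and give $(b,\lambda)$ the sign of the list headed by $v$. This covers $vb$. Since (E2) fails, the slot was not assigned at the first stage and is not needed for the other head.

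Every remaining nonexceptional nonedge with a reserved end can be written as $vb$, where $b$ is reserved and $(v,b)$ is not poor. When both ends are reserved, this follows from (E3). Start with its at least $D$ available candidates. Discard those using blocked variables; by (E1), there are at most $2\ell\Delta$ of them. Also discard those using a slot assigned at the second stage. Such a slot can arise only if $v$ is reserved. There is at most one by (E4), because different layers with the same part have different heads. At least $\Delta$ candidates remain.

Each variable is used by at most $\Delta$ candidates. Any set of these nonedges therefore has remaining candidates using at least as many variables as there are nonedges in the set. By Hall's theorem, we can choose one candidate for each nonedge so that the variables used are distinct. Give the corresponding slot the required sign. If the variable is a circuit, use the standard signing with that sign.

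Finally, give every untouched circuit a standard signing, and assign any other signs arbitrarily. All nonexceptional nonedges are now covered. Lemma~\ref{lem:word} yields, with high probability,
\[
 \RN(G)\le\frac{q-1}2(m-s)+O(m^{5/6}+m^{1-\delta/2}).
\]
Since $\eps$ was arbitrary, this is the upper bound in~\eqref{eq:model}.

\section{Excluding shorter words: the lower bound}\label{sec:lower}
Call a linear order of $V_1\cup V_2$ \emph{admissible} if $u$ precedes $v$ for every edge $uv$ with $u\in V_1$ and $v\in V_2$. It \emph{reverses} a nonedge between these parts if the end in $V_2$ comes first.

\subsection{From words to linear orders}
The next argument uses sums around cycles, in the manner of Pretzel's flow differences~\cite{Pretzel}.

\begin{lemma}\label{lem:orders}
Suppose that $G$ has independent parts $V_1,\ldots,V_q$ of size at least three, satisfies~\eqref{eq:common}, and has a $k$-uniform representation. Then there are $2k/(q-1)$ admissible orders that together reverse every nonedge between $V_1$ and $V_2$.
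\end{lemma}
\begin{proof}
Repeat the word periodically in both directions. As it is uniform, the alternating pairs are unchanged. For each vertex $v$, let $f_v:\mathbb Z\to\mathbb Z$ increase by one at each occurrence of $v$ and be constant otherwise. This determines $f_v$ up to an additive integer. The range of $f_u-f_v$ is an interval of integers. It has two elements if $u$ and $v$ are adjacent, and at least three if they are distinct and nonadjacent.

For an edge $uv$, let $c(u,v)$ be the average of the two values. Thus $c(v,u)=-c(u,v)$, and the \emph{deviation} $f_u-f_v-c(u,v)$ always equals $\pm1/2$.

We claim that $c$ sums to zero around any four-cycle $uvu'v'$ with $u$ and $u'$ nonadjacent. The four deviations have a constant integer sum, equal to minus the sum of $c$. If this constant is positive, the deviations on $uv$ and $vu'$ always have sum $0$ or $1$. Then $f_u-f_{u'}$ takes at most two values, a contradiction. The negative case is symmetric.

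For $u,u'$ in one part, the integer $g(u,u')=c(u,v)-c(u',v)$ is therefore independent of the common neighbour $v$. By~\eqref{eq:common}, we have $g(u,u')+g(u',u'')=g(u,u'')$. Adjust the additive constants on $V_1$ so that $g$ vanishes there. For each $v\in V_2$, the value $c(u,v)$ is now the same for all its neighbours $u\in V_1$. Adjust $f_v$ to make this value $1/2$. Then $g$ also vanishes on $V_2$, and
\begin{equation}\label{eq:normal}
 f_u-f_v\in\{0,1\}\qquad\text{for every edge $uv$ with $u\in V_1$, $v\in V_2$.}
\end{equation}

Let $T_j(v)$ be the position at which $f_v$ reaches $j$. For a nonedge $uv$ with $u\in V_1$ and $v\in V_2$, the function $f_u-f_v$ takes a value at most $-1$ or a value at least $2$. In the first case $T_j(v)<T_j(u)$ for some $j$, and in the second $T_{j+1}(u)<T_j(v)$ for some $j$. By periodicity, we may take $1\le j\le k$.

For each such $j$, form two orders. The first sorts the vertices by increasing $T_j$. The second sorts them in decreasing order, using $T_{j+1}$ on $V_1$ and $T_j$ on $V_2$. These $2k$ orders are admissible by~\eqref{eq:normal}, and they reverse all the required nonedges. This settles $q=2$.

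Suppose that $q=3$. For any $u\in V_1$ and $v\in V_2$, put $\gamma(u,v)=c(u,x)+c(x,v)$, where $x\in V_3$ is a common neighbour. Since $V_3$ is independent, the four-cycle claim shows that the choice of $x$ does not matter. Taking $x$ adjacent to $u,u',v$ and using $g(u,u')=0$ gives $\gamma(u,v)=\gamma(u',v)$. Similarly, $\gamma(u,v)$ does not depend on $v$.

All the functions $f_u-f_v$ with $u\in V_1$ and $v\in V_2$ therefore take values in a single set $\{\gamma-1,\gamma,\gamma+1\}$. This set cannot contain both a value at most $-1$ and a value at least $2$. Hence the $k$ orders of one kind suffice.
\end{proof}

\subsection{Counting short lists}
\begin{lemma}\label{lem:lower}
Fix $\eps>0$. With high probability, no family of
\[
 t=\left\lfloor m-(2\kappa+\eps)\frac m{\log m}\right\rfloor
\]
admissible orders reverses every nonedge between $V_1$ and $V_2$ in $G_q(m)$.
\end{lemma}
\begin{proof}
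Put $L=\lceil3\log m\rceil$. Since $m^{2L}2^{-L^2}\to0$, we may assume that there is an edge between any $L$ vertices of $V_1$ and any $L$ vertices of $V_2$.

From an admissible order, record the last $L$ vertices of $V_1$, starting with the last, and the first $L$ vertices of $V_2$, starting with the first. Suppose that the order reverses $uv$, where $u\in V_1$. No edge joins a vertex of $V_1$ at or after $u$ to a vertex of $V_2$ at or before $v$. At least one of $u,v$ is therefore in its recorded list, and the other is adjacent to none of its predecessors there.

There are at most $m^{2mL}=\exp(O(m\log^2m))$ systems of $t$ lists in each of the two parts. Fix one. We bound the probability that it accounts for every nonedge in the way just described.

Delete from all lists every vertex that occurs in more than $\log^3m$ of them. There are $O(m/\log^2m)$ such vertices. From now on, heads and predecessors refer to the shortened lists. Give an occurrence with $j\ge1$ predecessors the weight $-\log(1-2^{-j})$, and let $\omega(u)$ be the total weight of the occurrences of $u$. By~\eqref{eq:kappa}, the total weight in each part is at most $\kappa m$.

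Define $\eta>0$ by $\kappa/(1/2-\eta)=2\kappa+\eps/2$. Each part has at most $t$ heads, and at most $(2\kappa+\eps/2)m/\log m$ vertices of weight greater than $(1/2-\eta)\log m$. Thus there are sets $A\subseteq V_1$ and $B\subseteq V_2$, each of size $\Omega(m/\log m)$, whose members are not deleted, are not heads, and have weight at most $(1/2-\eta)\log m$.

For $u\in A$ and $v\in B$, let $E_{uv}$ be the event that
\begin{enumerate}[label=(\roman*)]
\item $uv$ is a nonedge;
\item in every list containing $u$, some predecessor of $u$ is adjacent to $v$;
\item in every list containing $v$, some predecessor of $v$ is adjacent to $u$.
\end{enumerate}
If $E_{uv}$ occurs, the original system does not account for $uv$. The three conditions depend on disjoint sets of vertex pairs. Each of (ii) and (iii) is an intersection of increasing events, and increasing events are positively correlated by Harris's inequality~\cite{Harris}. Hence
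\[
 \Pr(E_{uv})\ge\tfrac12\,2^{-\omega(u)-\omega(v)}\ge\tfrac12\,m^{-1+2\eta}.
\]

After the deletions, each vertex shares a list with $O(\log^4m)$ others. Each event therefore depends on $O(\log^4m)$ vertex pairs, and each pair affects $O(\log^4m)$ events. We can greedily select $\Omega(m^2/\log^{10}m)$ events that depend on disjoint sets of pairs. The probability that none occurs is at most
\[
 \exp\bigl(-\Omega(m^{1+2\eta}/\log^{10}m)\bigr).
\]
A union bound over the systems completes the proof.
\end{proof}

Lemmas~\ref{lem:orders} and~\ref{lem:lower} give $2\RN(G_q(m))/(q-1)>t$ with high probability. Together with Section~\ref{sec:upper}, this proves~\eqref{eq:model}.

\section{Almost all word-representable graphs}\label{sec:all}
It remains to relate $G_q(m)$ to the two uniform distributions in Theorem~\ref{thm:main}.

\subsection{Excluding a wheel}
Let $\mathcal H(a,b)$ be the class of graphs whose vertices can be partitioned into $a$ independent sets and $b$ cliques, some of which may be empty. For a graph $H$, let $l$ be the largest integer such that $H\notin\mathcal H(a,l-a)$ for some $0\le a\le l$.

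A graph $J$ is \emph{$H$-reduced} if, for some $0\le a\le l-1$, the vertices of $H$ cannot be split into a copy of an induced subgraph of $J$ and a member of $\mathcal H(a,l-1-a)$. Call $H$ \emph{critical} if all sufficiently large $H$-reduced graphs are complete or edgeless. We use the following result in the formulation of Norin and Yuditsky~\cite[Section~2.4]{NY}.

\begin{theorem}[Balogh and Butterfield~\cite{BB}]\label{thm:BB}
If $H$ is critical, then almost every graph with no induced copy of $H$ belongs to some class $\mathcal H(a,l-a)$ that does not contain $H$.
\end{theorem}

\begin{proposition}\label{prop:three}
Almost every word-representable graph is $3$-colourable.
\end{proposition}
\begin{proof}
Let $H$ be the wheel with hub $h$ and rim $v_1\cdots v_5$. Its chromatic number is $4$. The partitions
\[
 \{h,v_1,v_2\},\{v_3,v_5\},\{v_4\}
 \qquad\text{and}\qquad
 \{h,v_1,v_2\},\{v_3\},\{v_4,v_5\}
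\]
show that $H$ lies in $\mathcal H(2,1)$, $\mathcal H(1,2)$ and $\mathcal H(0,3)$. Hence $l=3$, and the only class allowed by Theorem~\ref{thm:BB} is $\mathcal H(3,0)$.

Deleting the adjacent vertices $h,v_5$ leaves a member of $\mathcal H(2,0)$. Deleting the adjacent vertices $v_4,v_5$ leaves a member of both $\mathcal H(1,1)$ and $\mathcal H(0,2)$. Thus every $H$-reduced graph is edgeless, and $H$ is critical. Almost every graph with no induced $H$ is therefore $3$-colourable.

The wheel $H$ is not word-representable~\cite{KP}. The class of word-representable graphs thus lies between the class of $3$-colourable graphs and the class with no induced $H$, and the assertion follows.
\end{proof}

\subsection{Removing the partition}
For $q\in\{2,3\}$, let $Z_q$ count the pairs consisting of an ordered partition $(V_1,\ldots,V_q)$ of $\{1,\ldots,N\}$ and a graph in which these parts are independent. A partition with sizes $m_1,\ldots,m_q$ has
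\[
 \left(1-\frac1q\right)\frac{N^2}2-\frac12\sum_{i=1}^q(m_i-N/q)^2
\]
vertex pairs in different parts. Compare all partitions having some $|m_i-N/q|>2\sqrt N$ with a single partition whose sizes differ by at most one. Their contribution to $Z_q$ is a proportion at most $2(q/4)^N=o(1)$.

For every other partition, the random graph satisfies~\eqref{eq:common} with high probability. It contains $G_q(\min_i m_i)$ as an induced subgraph, and can be generated as an induced subgraph of $G_q(\max_i m_i)$. By monotonicity and~\eqref{eq:model}, with high probability it has
\begin{equation}\label{eq:final}
 \RN(G)=\frac{q-1}{2q}\left(N-(2\kappa+o(1))\frac N{\log N}\right).
\end{equation}

Property~\eqref{eq:common} also makes the partition unique up to the order of its parts. Indeed, each graph $G[V_i\cup V_j]$ with $i\ne j$ is connected, which settles $q=2$. For $q=3$, a proper $3$-colouring can use only two colours on $V_i\cup V_j$, because any three vertices there have a common neighbour. Connectivity then makes $V_i$ and $V_j$ monochromatic, with different colours.

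Every $q$-colourable graph is counted at least $q!$ times in $Z_q$, and a graph satisfying~\eqref{eq:common} is counted exactly $q!$ times. There are therefore at most $Z_q/q!$ such colourable graphs, while $(1-o(1))Z_q/q!$ of them satisfy both~\eqref{eq:common} and~\eqref{eq:final}. Taking $q=2$ gives~\eqref{eq:bip}. Taking $q=3$ and applying Proposition~\ref{prop:three} gives~\eqref{eq:main}, together with the common neighbours used in Corollary~\ref{cor:length}. This proves Theorem~\ref{thm:main}.\hfill$\square$

\small
\begin{thebibliography}{99}
\raggedright
\bibitem{BB} J. Balogh and J. Butterfield,
\emph{Excluding induced subgraphs: critical graphs},
Random Structures Algorithms 38 (2011), 100--120.

\bibitem{BHK} C. Bir\'o, P. Hamburger, H. A. Kierstead, A. P\'or, W. T. Trotter and R. Wang,
\emph{Random bipartite posets and extremal problems},
Acta Math. Hungar. 161 (2020), 618--646.

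\bibitem{CD} M. J. Colbrook and C. Drysdale,
\emph{Crown graphs maximise the representation number of bipartite graphs},
preprint, 2026. arXiv:2609.35842.

\bibitem{CKL} A. Collins, S. Kitaev and V. Lozin,
\emph{New results on word-representable graphs},
Discrete Appl. Math. 216 (2017), 136--141.

\bibitem{EKT} P. Erd\H os, H. A. Kierstead and W. T. Trotter,
\emph{The dimension of random ordered sets},
Random Structures Algorithms 2 (1991), 253--275.

\bibitem{GKP} M. Glen, S. Kitaev and A. Pyatkin,
\emph{On the representation number of a crown graph},
Discrete Appl. Math. 244 (2018), 89--93.

\bibitem{HKP} M. M. Halld\'orsson, S. Kitaev and A. Pyatkin,
\emph{Semi-transitive orientations and word-representable graphs},
Discrete Appl. Math. 201 (2016), 164--171.

\bibitem{Harris} T. E. Harris,
\emph{A lower bound for the critical probability in a certain percolation process},
Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

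\bibitem{HHMO24} Z. Hefty, P. Horn, C. Muir and A. Owens,
\emph{Word-representable graphs: orientations, posets, and bounds},
Electron. J. Combin. 31 (2024), no.~4, Paper P4.2.

\bibitem{HHMO26} Z. Hefty, P. Horn, C. Muir and A. Owens,
\emph{Word-representation numbers of graphs: bottlenecks and bounds},
J. Combin. Theory Ser. A 223 (2026), Article 106215.

\bibitem{KP} S. Kitaev and A. Pyatkin,
\emph{On representable graphs},
J. Autom. Lang. Comb. 13 (2008), 45--54.

\bibitem{MK} K. Mozhui and K. V. Krishna,
\emph{On the conjecture of the representation number of bipartite graphs},
preprint, 2025. arXiv:2506.01057.

\bibitem{NY} S. Norin and Y. Yuditsky,
\emph{Typical structure of hereditary graph families. I. Apex-free families},
arXiv:2007.00686.

\bibitem{Pretzel} O. Pretzel,
\emph{On reorienting graphs by pushing down maximal vertices},
Order 3 (1986), 135--153.
\end{thebibliography}
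\end{document}
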